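# Stable Envelope Solitons and All-Distance Trapping of Gaussian Water Wave Packets

Claude

*Autonomous unpublished manuscript*

## Abstract

Gaussian wave packets on deep water have been observed to stay nearly steady over about one dispersion length, and to focus at larger amplitudes. The steeper packets require the modified nonlinear Schrödinger equation (MNLSE), which includes self-steepening and a nonlocal mean flow. Here we obtain rigorous results for this equation at all propagation distances. Below a critical wave action, it has exactly one solitary wave without zeros for each action and each speed in an explicit range, and this wave is orbitally stable. An inequality with explicit constants bounds the departure from it for perturbations of any size. The proof rests on a convexity property of the mean-flow energy. For Gaussian packets we deduce a condition that excludes dispersion, with closed-form bounds on duration, peak amplitude and speed. The condition holds for all five recently reported flume runs with amplitude factor $N\ge1$. For the steepest run the amplification can never exceed 1.91 in this model, against a measured value of about 1.8.

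## Introduction

Gaussian envelopes are a standard input for water wave experiments. Zheng, Waseda, de Sterke, Blanco-Redondo and Chabchoub [1] recently generated them with the width of an envelope soliton and $N$ times its amplitude. They found broadening, nearly steady and focusing regimes. The nearly steady packets were followed over $1.07$ dispersion lengths. The steepest required the MNLSE [2,3] in place of the nonlinear Schrödinger equation (NLSE). The behavior at long distances was left open.

For the NLSE much is known. Klaus and Shaw [4] determined the number of solitons in a real single-lobe pulse. The long-distance asymptotics [5] and the orbital stability of the soliton [6] are also established. Approximate descriptions follow from a Gaussian ansatz [7,8].

Less is known for the MNLSE. Akylas [9] studied its solitary envelopes asymptotically. Fedele and Dutykh [10] found its Hamiltonian form and invariants, and computed solitary waves numerically. Sutherland and Yim [11] recently identified an obstruction to its integrability. Stability theorems for derivative Schrödinger equations [12] and the global results of Belloni and Giuliani for periodic Dysthe-type equations [13] do not include the mean flow. We know of no proof of existence, uniqueness or stability of MNLSE solitary waves with this term retained.

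In this work we prove all three, and derive bounds for Gaussian packets at laboratory steepness. We compare envelopes through the monotone map that transports one intensity onto the other, a device used for Keller–Segel functionals in [14]. We then use convexity in the square of the unknown, an idea that goes back to [15]. A different interpolation was recently used to prove uniqueness for fractional Schrödinger equations [16]. The new step here is that the mean-flow energy is convex in the square of the transported intensity.

## Results

Let $A(x,t)$ be the envelope in the group-velocity frame, $a$ a reference amplitude, and $k,\omega$ the carrier wavenumber and frequency. Put
$$\varepsilon=ak,\quad \delta=\varepsilon/\sqrt2,\quad z=\varepsilon^2kx,\quad \tau=\delta\omega t,\quad u=\bar A/a,\quad \rho=|u|^2 .$$
The MNLSE of [1] becomes
$$u_z=\tfrac i2u_{\tau\tau}+i\rho u+6\delta\rho u_\tau+2\delta u\rho_\tau-2i\delta\,u|D|\rho . \tag{1}$$
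Here $|D|$ has Fourier symbol $|\xi|$. The Hilbert transform has its physical sign, $\mathcal H\partial_\tau=-|D|$, for which the mean flow opposes focusing. Setting $\delta=0$ gives the NLSE.

A *density* is a nonzero $\rho\ge0$ with $\sqrt\rho\in H^1(\mathbb R)$. We write
$$M=\int\rho,\quad I=\int\rho^2,\quad S=\int\rho^3,\quad T=\tfrac12\int(\sqrt\rho)_\tau^2,\quad U=\int\rho|D|\rho,$$
$$Q=T-\tfrac{35}6\delta^2S+\delta U .$$
Let $v=\operatorname{Im}(\bar uu_\tau)/\rho$ where $\rho>0$. The invariants of [10] are the action $M$ and
$$P=\int\rho(v-2\delta\rho),\qquad E=\tfrac12\int\rho(v-5\delta\rho)^2+Q-\tfrac12I .$$

A weakly continuous, locally bounded $H^1$-valued distributional solution is *admissible* if $M$ and $P$ are constant and $E(z)\le E(0)$. Every solution that is continuous in $H^2$ is admissible.

We describe the shape of a packet by its *profile* $R$, defined on $[0,M]$ by
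$$R(y(\tau))=\rho(\tau),\qquad y(\tau)=\int_{-\infty}^\tau\rho .$$
Thus $R$ is the intensity as a function of the action that has already passed a gauge. Finally, set
$$m=\delta M,\qquad K(m)=\inf\frac{2M^3Q}{3I^2},$$
with the infimum over densities of action $M$. Replacing $\rho$ by $\rho/M$ shows that $K$ depends only on $m$.

### Stationary Regime

**Theorem 1.** *There is a constant $m_*\in(0.57,0.64)$ with the following property. Let $\delta\ge0$, $M>0$ and $\mu:=1+6\delta c>0$. Equation (1) has a solution $e^{i\lambda z}\varphi(\tau-cz)$, with $\varphi\in H^1$ of action $M$ and without zeros, if and only if $\delta M<m_*$. It is unique up to translation and a constant phase, and*
$$\varphi=f\exp\Big(ic\tau+5i\delta\int_{-\infty}^\tau f^2\Big),\qquad I[f^2]=\frac{\mu M^3}{6K(m)}, \tag{2}$$
*with $f$ positive and even.*

The wave is chirped: its local frequency exceeds that of its tails by $\frac52k^2|A|^2\omega$. The condition $\mu>0$ says that the tail frequency exceeds $5\omega/6$, so it contains the narrowband range.

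### Quasi-Stationary Regime

**Theorem 2.** *Let $\varphi$ be a wave from Theorem 1, with profile $R_*$. For $u\in H^1$ of the same action define*
$$d(u)^2=\int_0^M\Big[\frac\mu4\frac{(R-R_*)^2}{R_*}+\frac{R_*^2}8\Big(\frac R{R_*}\Big)_y^2\Big]dy+\frac12\int\rho\,(v-c-5\delta\rho)^2d\tau .$$
*Then*
$$d(u)^2\le(E-cP)[u]-(E-cP)[\varphi]. \tag{3}$$
*Every datum in $H^1$ with $\delta M<m_*$ has a global admissible solution. Moreover, $\varphi$ is orbitally stable: admissible solutions that start sufficiently close to $\varphi$ in $H^1$ remain arbitrarily close to its translates and phase rotations for all $z\ge0$.*

Inequality (3) has no smallness assumption. Its right side never exceeds its initial value, so it controls shape and chirp at every distance. Equality holds when $\rho=bf^2(b\tau)$, for any $b>0$. The constant $\mu/4$ therefore cannot be increased.

### Trapped and Focusing Gaussian Packets

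Take $u(0,\tau)=Ne^{-\tau^2/(2\sigma^2)}$ with any $\sigma>0$, and put
$$\Lambda=\sigma^2N^2,\qquad m=\delta\sqrt\pi\,\sigma N^2,\qquad \nu=1-3\sqrt2\,(\varepsilon N)^2,$$
$$W=\sqrt2\Lambda-1-\frac{4m}\pi-\frac4\pi\Big(\frac{20}{3\sqrt3}-1\Big)m^2 .$$
The parameter $\Lambda$ is the ratio $L_{\rm D}/L_{\rm NL}$ of [1]. Define also
$$J=K(m)+3m^2,\qquad J_-=1+1.31m-\tfrac53m^2,\qquad J_+=1+1.40m-\tfrac53m^2,$$
$$\Delta(J)=1-\frac{6JW}{\pi\Lambda^2\nu^2},\qquad \Delta_1=\Delta(J_-),\qquad L=\frac{\sqrt2\,\pi\Lambda\nu}{6J_-}.$$

**Theorem 3.** *Suppose $m\le0.57$, $\nu>0$ and $W>0$. Then $\Delta_1<1$, and every admissible solution satisfies the following for all $z\ge0$, with $I_0=I(0)$.*

*(a) Shape. There is a solitary wave $\varphi$ with the same $M$ and $P$ as the Gaussian. With its binding energy $B=P^2/(2M)-E[\varphi]$,*
$$d(u(z))^2\le B\,\Delta(J),\qquad \Delta(J_+)\le\Delta(J)\le\Delta_1 .$$

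*(b) Duration. The effective duration $M^2/I$ stays bounded above and below:*
$$L(1-\sqrt{\Delta_1})\le I(z)/I_0\le L(1+\sqrt{\Delta_1}).$$

*(c) Peak amplitude.*
$$\frac{I(z)}{\sqrt2\,I_0}\le\frac{\max_\tau|u|^2}{N^2}\le\frac L{\sqrt2}\Big[1.58+\sqrt{\Delta_1(1.58^2+J_-)}\Big].$$

*(d) Speed. The laboratory speed $V$ of the arrival-time centroid and the linear group velocity $c_g$ satisfy*
$$1-\frac{c_g}V=\frac{(\varepsilon N)^2}{2\sqrt2}\Big(2+3\frac{I(z)}{I_0}\Big).$$

The runs of [1] with $N\ge0.8$ have $\varepsilon=0.08$ and $\sigma=1.763/1.665$. For these values the hypotheses hold whenever $0.84\le N\le2.31$. Table 1 evaluates the formulas.

**Table 1.** Bounds for the runs of [1], valid at every distance. Intervals are rounded outward. The peak is relative to its initial value.

| $N$ | $m$ | $W$ | $\Delta(J)$ | $I/I_0$ | peak | $1-c_g/V$ (%) |
|---|---|---|---|---|---|---|
| 1.0 | 0.1062 | 0.4095 | 0.25–0.27 | 0.35–1.10 | 0.49–1.15 | 0.6–1.2 |
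| 1.2 | 0.1529 | 1.0038 | 0.06–0.08 | 0.71–1.27 | 0.71–1.22 | 1.3–1.9 |
| 1.4 | 0.2081 | 1.6857 | 0.09–0.11 | 0.86–1.71 | 0.78–1.42 | 2.0–3.2 |
| 1.6 | 0.2718 | 2.4451 | 0.17–0.20 | 0.89–2.31 | 0.79–1.66 | 2.7–5.2 |
| 1.8 | 0.3440 | 3.2701 | 0.26–0.29 | 0.90–3.01 | 0.80–1.91 | 3.4–8.1 |

## Discussion

The persistence observed in [1] over about one dispersion length holds in the MNLSE at every distance, within the stated bounds. None of the five packets disperses or collapses, and each travels faster than $c_g$ throughout. Any fission must leave a fragment whose peak obeys the lower bound in Table 1.

For $N=1.8$, the measured amplification at the last gauge was about 1.8 [1]. Our bound is 1.91. According to the model, a longer flume could therefore add at most about 6% to that value.

The quantity $\Delta(J)$ is the energy excess over the matched solitary wave, relative to its binding energy. By this measure the best matched run is $N=1.2$, and the excess at $N=1$ is more than three times as large. For $\delta=0$ the minimum is $1-3/\pi$, at the classical variational value $\Lambda=\sqrt2$ [7].

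These results concern the MNLSE, not the Euler equations. We prove trapping, not convergence to a soliton. The condition $W>0$ is only sufficient, and the three runs with $N\le0.8$ lie outside it. We do not classify waves with zeros or with $\mu\le0$. We also do not prove uniqueness for the initial value problem, since the bounds apply to every admissible solution.

## Methods

### Profiles and the Critical Action

On $\{\rho>0\}$ we have $dy=\rho\,d\tau$ and $R_y=\rho_\tau/\rho$. Hence $R\in H_0^1(0,M)$ and
$$T=\tfrac18\int R_y^2\,dy,\qquad I=\int R\,dy,\qquad S=\int R^2dy .$$
At fixed $I$ the parabola minimizes $T$, so $T\ge3I^2/(2M^3)$. We use two rescalings.

- The *dilation* $b\rho(b\tau)$ preserves $M$ and sends $(Q,I)$ to $(b^2Q,bI)$.
- The *stretch* $\rho(\tau/b)$ sends $(M,I,S,T,U)$ to $(bM,bI,bS,T/b,U)$.

**Lemma 4.** *Let $K_\pm=J_\pm-3m^2$. Then $K\le K_+$. If $m\le0.57$, then for each density there is $Z\ge0$ with*
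$$Q\ge\frac{3(K_-I^2+Z^2)}{2M^3},\qquad M\max\rho\le1.58\,I+Z. \tag{4}$$
*In particular, $K\ge K_-$ in this range.*

*Proof.* For $\rho=\frac12\operatorname{sech}^2\tau$ we have $M=1$, $T=\frac16$, $I=\frac13$, $S=\frac2{15}$ and $U=6\zeta(3)/\pi^3$. Since $36\zeta(3)/\pi^3<1.40$, this gives $K\le K_+$.

For the lower bound we use the Benjamin–Ono interpolation inequality
$$U\ge\frac{4\pi S^2}{9I^2}. \tag{5}$$
To recall its proof, write $\rho=2\operatorname{Re}\int_0^\infty e^{i\xi\tau}q(\xi)\,d\xi$. Then
$$I=4\pi\int|q|^2,\qquad U=4\pi\int\xi|q|^2,\qquad S=12\pi\operatorname{Re}\int(q*q)\bar q .$$
Cauchy–Schwarz gives $|q*q|^2\le\xi\,(|q|^2*|q|^2)$. A second application gives $S\le3I\sqrt{U/4\pi}$, which is (5).

By scaling, take $M=I=1$, so that $\delta=m$. Since $S^2\ge\frac{12}5S-\frac{36}{25}$, inequality (5) yields
$$Q\ge\tfrac18\int R_y^2+\beta S-\tfrac{16\pi}{25}m,\qquad\beta=m\big(\tfrac{16\pi}{15}-\tfrac{35}6m\big).$$
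For $0\le m\le0.57$ we have $0\le\beta\le0.482$ and $\beta^2\le0.956\,m$.

Write $R=R_0+h$ with $R_0=6y(1-y)$, and let $Y=\|h_y\|_2$. The function $h$ has mean zero and vanishes at both ends. Its Fourier series gives $\|h\|_2\le Y/2\pi$ and $\|h\|_\infty\le Y/\sqrt{12}$. Since $\|R_0-1\|_2^2=\frac15$,
$$\int R_y^2=12+Y^2,\qquad S\ge\tfrac65+2\int(R_0-1)h\ge\tfrac65-\frac Y{\pi\sqrt5}.$$
Completing the square with $Y_0=4\beta/(\pi\sqrt5)$,
$$\tfrac23Q\ge1+\tfrac{32\pi}{75}m-\tfrac{14}3m^2-\frac{Y_0^2}{12}+\frac{(Y-Y_0)^2}{12}.$$
Now $Y_0^2/12\le0.026\,m$ and $\frac{32\pi}{75}-0.026>1.31$. Also $Y_0/\sqrt{12}<0.08$ and $\max R\le\frac32+Y/\sqrt{12}$. Taking $Z=|Y-Y_0|/\sqrt{12}$ proves (4). ∎

**Lemma 5.** *The set $\{m\ge0:K(m)>0\}$ is an interval $[0,m_*)$ with $0.57<m_*<0.64$. If $\delta M<m_*$, then $Q\ge\kappa T$ for some $\kappa\in(0,1]$, uniformly for actions near $M$.*

*Proof.* We have $S\le I\max\rho\le I\sqrt{2MT}$. If $K>0$, then $I\le C\sqrt Q$, so
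$$T\le Q+\tfrac{35}6\delta^2S\le Q+C\sqrt{TQ}.$$
Hence $Q\ge\kappa T$. Conversely, this inequality implies $K>0$, because $T\ge3I^2/(2M^3)$.

A stretch with $b<1$ increases $Q$ by at least $(1/b-1)T$, so it preserves the inequality. Since $S\le CT$ at fixed action, the inequality also survives, with $\kappa$ halved, for $b$ slightly above 1. The set is therefore a relatively open interval. Its endpoint is located by $K_->0$ on $[0,0.57]$ and $K_+(0.64)<0$. ∎

### Convexity of the Mean-Flow Energy

Let $F=Q-\frac\mu2I$. Expanding the square gives
$$E-cP+\tfrac12c^2M=F[\rho]+\tfrac12\int\rho(v-c-5\delta\rho)^2. \tag{6}$$
The Euler–Lagrange equation of $F[f^2]$ at fixed action is
$$-\tfrac12f''-\mu f^3-\tfrac{35}2\delta^2f^5+2\delta f|D|f^2=-\Omega f,\qquad\Omega\in\mathbb R. \tag{7}$$
Its $H^1$ solutions lie in every $H^n$, by bootstrapping.

**Proposition 6.** *Let $\mu>0$, and let $f>0$ be any $H^1$ solution of (7). Write $\rho_*=f^2$, with profile $R_*$. Every density of the same action satisfies*
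$$F[\rho]-F[\rho_*]\ge\int_0^M\Big[\frac\mu4\frac{(R-R_*)^2}{R_*}+\frac{R_*^2}8\Big(\frac R{R_*}\Big)_y^2\Big]dy. \tag{8}$$

*Proof. Step 1: a path of densities.* Suppose first that $\rho$ is smooth, positive and equal to $\rho_*$ outside a compact set. Define the increasing map $X$ by
$$\int_{-\infty}^{X(s)}\rho=\int_{-\infty}^s\rho_* .$$
It is the identity outside a compact set. Put $r=1/X'=\rho(X)/\rho_*$, which equals $R/R_*$ at $y=\int_{-\infty}^s\rho_*$.

For $0\le\theta\le1$ let
$$p_\theta=1-\theta+\theta r^2,\qquad r_\theta=\sqrt{p_\theta},\qquad X_\theta'=1/r_\theta,$$
with $X_\theta(s)=s$ for large negative $s$. Define $\rho_\theta(X_\theta(s))=\rho_*(s)r_\theta(s)$. These densities have action $M$ and join $\rho_*$ to $\rho$.

Outside a compact set, $\sqrt{\rho_\theta}$ is a translate of $f$. The path $\theta\mapsto\sqrt{\rho_\theta}$ is therefore $C^1$ in $H^1$, and (7) gives
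$$\frac d{d\theta}F[\rho_\theta]\Big|_{\theta=0}=0 .$$
For a functional $G$, write
$$\mathcal R(G)=G[\rho_1]-G[\rho_0]-\frac d{d\theta}G[\rho_\theta]\Big|_{\theta=0}.$$
Then $F[\rho]-F[\rho_*]=\mathcal R(F)$.

*Step 2: the local terms.* Let $\ell=\rho_*'/\rho_*$. Changing variables to $s$ gives
$$T=\tfrac18\int\rho_*\big[(r_\theta')^2+\ell p_\theta'+\ell^2p_\theta\big],\qquad I=\int\rho_*^2r_\theta,\qquad S=\int\rho_*^3p_\theta .$$
Terms linear in $p_\theta$ are affine in $\theta$, and $(r_\theta')^2=O(\theta^2)$. Also $\partial_\theta r_\theta=(r^2-1)/2$ at $\theta=0$. Hence
$$\mathcal R(T)=\tfrac18\int\rho_*(r')^2,\qquad\mathcal R(I)=-\tfrac12\int\rho_*^2(r-1)^2,\qquad\mathcal R(S)=0. \tag{9}$$

*Step 3: the mean flow.* We show that $U[\rho_\theta]$ is convex in $\theta$. Start from
$$\pi U[\rho_\theta]=\frac12\iint\frac{(\rho_\theta(\tau)-\rho_\theta(\tau'))^2}{(\tau-\tau')^2}\,d\tau\,d\tau' .$$
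Substitute $\tau=X_\theta(s)$ and $\tau'=X_\theta(s')$, restrict to $|s-s'|>\eta$, and expand the square. The two squared terms together contribute
$$\int\rho_*^2r_\theta\Big[\frac1{X_\theta(s+\eta)-X_\theta(s)}+\frac1{X_\theta(s)-X_\theta(s-\eta)}\Big]ds .$$
By Taylor's formula the bracket is $2r_\theta/\eta+O(\eta)$, uniformly in $s$, because the terms containing $X_\theta''$ cancel at order one. Therefore
$$\pi U[\rho_\theta]=\lim_{\eta\to0}\Bigg\{\frac2\eta\int\rho_*^2p_\theta-\iint_{|s-s'|>\eta}\rho_*(s)\rho_*(s')\Big(\int_{s'}^sp_\theta^{-1/2}\Big)^{-2}ds\,ds'\Bigg\}. \tag{10}$$

The first term is affine in $\theta$. For the second, Hölder's inequality on an interval gives
$$\Big(\int p^{-1/2}\Big)^{-2}=\min\Big\{\int\chi^3p\ :\ \chi\ge0,\ \int\chi=1\Big\},$$
with equality for $\chi$ proportional to $p^{-1/2}$. A minimum of linear functionals of $p$ is concave. The expression in braces in (10) is thus convex in $\theta$ for each $\eta$, and so is its limit.

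It follows that $\mathcal R(U)\ge0$. Together with (9), and the substitution $dy=\rho_*\,ds$, this proves (8) for the present class of densities.

*Step 4: general densities.* Choose $0\le g_n\in C_c^\infty$ with $g_n\to\sqrt\rho$ in $H^1$. Choose smooth $f_n>0$, equal to $f$ outside a compact set, with $f_n\to0$ in $H^1$. For example, multiply $f$ by a cutoff equal to $1/n$ on $[-n,n]$ and to 1 outside $[-2n,2n]$. Fix $b_n\to1$ so that $\rho_n=(f_n+b_ng_n)^2$ has action $M$.

Inequality (8) holds for $\rho_n$, and $F[\rho_n]\to F[\rho]$. The profiles $R_n$ are bounded in $H_0^1$. They converge uniformly to $R$, since $\rho_n$ and $\int_{-\infty}^\tau\rho_n$ converge uniformly. On each compact subinterval of $(0,M)$, the right side of (8) is weakly lower semicontinuous. Passing to the limit and exhausting $(0,M)$ completes the proof. ∎

### Solitary Waves

*Proof of Theorem 1.* Equation (1) implies
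$$\rho_z+(\rho v-5\delta\rho^2)_\tau=0. \tag{11}$$
An $H^1$ solitary wave is smooth, by bootstrapping. If it has no zeros, integrating (11) gives $v=c+5\delta\rho$. The imaginary part of (1) divided by $u$ then reduces to (7), with $f=|\varphi|$ and $\Omega=\lambda-c^2/2$. Conversely, each positive solution of (7) gives a solitary wave through (2).

*Uniqueness.* By Proposition 6, any two positive solutions with the same $M$ and $\mu$ both minimize $F$. By (8) they have the same profile. Since $d\tau=dy/R_*$, they are translates of each other.

*Necessity of $m<m_*$.* Suppose a positive solution exists, with values $Q_*$ and $I_*$. Minimality under dilations gives $Q_*=\mu I_*/4$ and $F[\rho_*]=-\mu I_*/4$. Every density of action $M$ therefore satisfies
$$b^2Q-\tfrac12b\mu I\ge-\tfrac14\mu I_*\qquad\text{for all }b>0 .$$
Minimizing in $b$ gives $Q/I^2\ge\mu/(4I_*)$, with equality at $\rho_*$. Thus $K=\mu M^3/(6I_*)>0$. This proves $m<m_*$ and the formula in (2).

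*Existence.* Let $m<m_*$. Lemma 5 gives $F\ge\kappa T-C\sqrt T$, and dilation shows that $\inf F<0$. Symmetric decreasing rearrangement preserves $M,I,S$ and does not increase $T$ or $U$ [17, Lemma 7.17]. So there is a minimizing sequence of symmetric decreasing functions $\sqrt{\rho_n}$, bounded in $H^1$.

Since $\rho_n\le M/(2|\tau|)$, a subsequence converges weakly in $H^1$ and strongly in $L^4\cap L^6$, to some $f\ge0$. Then $F[f^2]\le\inf F<0$. If $f^2$ had action less than $M$, stretching it to action $M$ would strictly lower $F$, which is impossible. Hence $f$ is an even minimizer and solves (7).

Equation (7) has the form $f''=\mathcal Vf$ with $\mathcal V$ continuous. A zero of $f\ge0$ would be a double zero and would force $f\equiv0$. Thus $f>0$. ∎

### Propagation to All Distances

*Proof of Theorem 2.* Inequality (3) follows from (6) and (8).

*A priori bound.* If $m<m_*$, Lemma 5 gives
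$$E\ge\tfrac12\int\rho(v-5\delta\rho)^2+\kappa T-C\sqrt T .$$
This bounds $T$, $S$ and $\int\rho v^2$. It therefore bounds $\|u_\tau\|_2^2=2T+\int\rho v^2$.

*Global solutions.* Following [10], put $w=u\exp(-2i\delta\int_{-\infty}^\tau\rho)$. By (11), equation (1) is equivalent to
$$w_z=\tfrac i2w_{\tau\tau}+6\delta\rho w_\tau+i\big(\rho+4\delta^2\rho^2-2\delta|D|\rho\big)w .$$
This is the canonical Hamiltonian flow of
$$E=\int\Big[\tfrac12|w_\tau|^2-3\delta\rho\operatorname{Im}(\bar ww_\tau)-\tfrac43\delta^2\rho^3-\tfrac12\rho^2\Big]+\delta U,$$
and $P=\int\operatorname{Im}(\bar ww_\tau)$.

Project the equation and the datum onto frequencies $|\xi|\le n$, and renormalize the datum to action $M$. The result is a locally Lipschitz ordinary differential equation on a Hilbert space. It conserves $E$, and it conserves $M$ and $P$ because the projection commutes with phase rotations and translations. Its solutions $w_n$ are therefore global and uniformly bounded in $H^1$, with $\partial_zw_n$ bounded in $H^{-1}$.

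A subsequence converges locally uniformly, and weakly in $H^1$ at each $z$. Then $|D|\rho_n$ converges weakly in $L^2$, and the limit $w$ solves the equation. Pairing the equation with $w$ shows that $w$ conserves $M$. The convergence is thus strong in $L^2$ at each $z$, and hence in $H^{1/2}$.

Now $P$ and every term of $E$ except $\int|w_\tau|^2$ converge, and that term is lower semicontinuous. The limit is admissible.

*Orbital stability.* Let $u_n$ be admissible, with $u_n(0)\to\varphi$ in $H^1$, and let $z_n\ge0$ be arbitrary. Multiply $u_n(z_n)$ by constants tending to 1 to obtain functions $\tilde u_n$ of action $M$. They are bounded in $H^1$. By (3) and (6),
$$d(\tilde u_n)\to0,\qquad F[\rho_n]\to F[f^2].$$
In particular, $R_n\to R_*$ uniformly.

Translate so that $y_n(0)=M/2$. We have $y_n'=R_n(y_n)$, and $R_*$ is smooth on $(0,M)$. Hence $\rho_n\to f^2$ locally uniformly. Equality of the actions then gives $\sqrt{\rho_n}\to f$ in $L^2$. By interpolation $I$, $S$ and $U$ converge, and therefore so does $T$.

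Put $\psi_n=\tilde u_n\exp(-ic\tau-5i\delta\int_{-\infty}^\tau\rho_n)$. Then
$$\|\psi_n'\|_2^2=2T[\rho_n]+\int\rho_n(v_n-c-5\delta\rho_n)^2\longrightarrow\|f'\|_2^2 .$$
Any weak limit $\psi$ has $|\psi|=f$ and $\|\psi'\|_2\le\|f'\|_2$. So $\psi=e^{i\alpha}f$ for a constant $\alpha$, and the convergence is strong in $H^1$. Undoing the phase factor, which is continuous on $H^1$, proves stability. ∎

### Gaussian Boundary Conditions

*Proof of Theorem 3.* For the Gaussian, $v=0$ and
$$M=\sqrt\pi\sigma N^2,\quad I_0=\frac{MN^2}{\sqrt2},\quad S=\frac{MN^4}{\sqrt3},\quad T=\frac M{4\sigma^2},\quad U=N^4 .$$
Consequently,
$$P=-2\delta I_0,\qquad1+\frac{6\delta P}M=\nu,\qquad E(0)-\frac{P^2}{2M}=-\frac{M^3W}{4\pi\Lambda^2}. \tag{12}$$

(a) Choose $c$ so that $\mu=\nu K/J>0$; for $\delta=0$ take $c=0$. By (2), the solitary wave has $I_*=\nu M^3/(6J)$ and momentum $cM+3\delta I_*=P$. Its energy is
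$$E[\varphi]=\frac{(P-3\delta I_*)^2}{2M}+\frac{3KI_*^2}{2M^3}-\frac{I_*}2=\frac{P^2}{2M}-\frac{\nu^2M^3}{24J}.$$
By (12), $E(0)-E[\varphi]=B\Delta(J)$. Now apply (3) and Lemma 4.

(b) Since $\int\rho(v-5\delta\rho)=P-3\delta I$, Cauchy–Schwarz and (4) give
$$E(z)\ge\frac{(P-3\delta I)^2}{2M}+Q-\frac I2\ge\frac{P^2}{2M}+\frac{3(J_-I^2+Z^2)}{2M^3}-\frac\nu2I .$$
Put $I_1=\nu M^3/(6J_-)=LI_0$. Using $E(z)\le E(0)$ and (12), and completing the square,
$$J_-(I-I_1)^2+Z^2\le J_-I_1^2\Delta_1. \tag{13}$$
Dropping $Z^2$ proves (b).

(c) The lower bound is $\max\rho\ge I/M$. For the upper bound, (4), Cauchy–Schwarz and (13) give
$$M\max\rho\le1.58I_1+1.58(I-I_1)+Z\le I_1\Big[1.58+\sqrt{\Delta_1(1.58^2+J_-)}\Big].$$

(d) The flux in (11) is bounded in $L^1$. Testing against cutoffs of $|\tau|$ and $\tau$ shows that the centroid exists and that
$$\frac d{dz}\int\tau\rho=P-3\delta I=-\delta(2I_0+3I).$$
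Centroid identities of this kind appear in [18]. Returning to laboratory variables, with $c_g=\omega/2k$, gives (d). ∎

## Data availability

No experiments or simulations were performed. Table 1 is an evaluation of the formulas in Theorem 3.
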